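# Full-Diversity STBCs with ML Decoding Complexity Polynomial in the Number of Antennas

Claude

*Autonomous unpublished manuscript*

*Abstract*—For $N=2^m\ge4$ transmit antennas and rates $R>1$, Natarajan and Rajan constructed full-diversity Space-Time Block Codes (STBCs) with cubic shaping and ML decoding complexity $3M^{N(R-3/4)-1/2}$, where $M$ is the QAM size. Other known constructions lower this exponent, but it still grows with $N$. We remove $N$ from the exponent. For every $N$, every rate $1\le R\le N$ and every square $M$, we construct an $N\times N$ STBC with full diversity and cubic shaping that is information-lossless when $R=N$. Its worst-case ML decoding complexity is $\max\{M,64\}^{\lceil 2R\rceil/2}$ times a fixed polynomial in the numbers of antennas and $\log M$. For integer $R$ and $M\ge64$, the first factor is $M^R$, the size of an exhaustive search for one channel use of uncoded spatial multiplexing. The codes are obtained by applying a single reflection to a multigroup ML decodable design. Their coding gain is very small.

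## I. INTRODUCTION

We study the quasi-static MIMO channel $Y=XH+Z$ with $N$ transmit and $N_r$ receive antennas. The codeword $X$ is an $N\times N$ complex matrix, $Z$ is white Gaussian noise, and the receiver knows $H$. A *design* is a linear map $\mathbf X(x)=\sum_{j=1}^K x_jA_j$, $x\in\mathbb R^K$, whose *weight matrices* $A_j$ are linearly independent over $\mathbb R$. Its rate is $R=K/2N$ complex symbols per channel use. Given $M=q^2$ with $q\ge2$, we obtain an STBC $\mathcal C(\mathbf X)$ by drawing the $x_j$ independently from regular $q$-PAM, so that pairs of them form $M$-QAM symbols. An ML decoder finds a codeword minimizing $\|Y-XH\|^2$.

The code has *full diversity* if the difference of any two distinct codewords is invertible. It has *cubic shaping* if the $A_j$, viewed as real vectors, are orthogonal and of equal length. When $R=N$, cubic shaping makes $\mathbf X$ a scaled isometry onto $\mathbb C^{N\times N}$, and so the design is *information-lossless*.

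The standard route to low ML decoding complexity is Hurwitz-Radon orthogonality,
$$A_j^HA_k+A_k^HA_j=\mathbf 0, \tag{1}$$
which removes the term $x_jx_k$ from the metric. Fast-decodable codes, introduced in [3], use (1) after conditioning on some of the symbols. In [1], codes over $\mathbb F_4$ were used to obtain full-diversity STBCs with cubic shaping and complexity
$$3M^{N(R-3/4)-1/2} \tag{2}$$
for $N=2^m\ge4$ and $R>1$. Related codes appear in [4]. In [2], the exponent was reduced for larger $N$, without cubic shaping. At full rate it is about $7N^2/8$. In [5], conditioning was generalized to message passing on a junction tree.

This route has known limits. It was shown in [6] that fast decoding of a full-rate design with invertible weight matrices costs at least $M^{(N^2+1)/2}$. Moreover, only $O(\log N)$ invertible matrices can satisfy (1) pairwise [6], and full diversity of $\mathcal C(\mathbf X)$ forces every $A_j$ to be invertible. If a junction tree has at most $b$ real symbols per vertex, then the graph of pairs violating (1) is $b$-colourable. Hence $b=\Omega(NR/\log N)$.

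General convex integer programming [7] takes time polynomial in $\log M$ when $K$ is fixed, but its cost is at least exponential in $K=2NR$. The question is therefore how the complexity must grow with $N$. We know of no earlier family with full diversity and cubic shaping whose worst-case ML decoding complexity is polynomial in $N$ at a fixed rate $R>1$.

The results of this paper are as follows.

- Any design acquires full diversity after one suitable reflection of $\mathbb C^{N\times N}$. A reflection preserves the rate and cubic shaping (Section III).
- If the original design is multigroup ML decodable with at most $d$ real symbols per group, the reflection can be chosen so that the new code has ML decoding complexity $O^*(M^d)$. The decoder does not need the new weight matrices to satisfy (1). For integer $R$, this gives explicit full-diversity signal sets with cubic shaping and complexity $O^*(M^{2R})$ for designs over $\mathbb F_4$ (Section IV).
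- **Main result.** For all $N$, all $1\le R\le N$ with $2NR$ an integer, and all square $M$, there is a full-diversity STBC with cubic shaping and ML decoding complexity
$$O^*\big(\max\{M,64\}^{\lceil 2R\rceil/2}\big).$$
The decoder is exact, and the bound holds for every $Y$ and $H$ (Theorem 3, Section V).

Section II collects preliminaries. Like (2), our results carry no guarantee of a good coding gain. This and other limitations are discussed in Section VI.

**Notation:** We write $\langle A,B\rangle=\mathrm{Re}\,Tr(A^HB)$, and $\|A\|$ is the Frobenius norm. Let $\mathbb Z_q=\{0,\dots,q-1\}$ and $\mathcal D=\{-(q-1),\dots,q-1\}^K$. For $\Gamma\subseteq\{1,\dots,K\}$, vectors in $\mathbb R^\Gamma$ are padded with zeros and regarded as vectors in $\mathbb R^K$. The part of $x$ supported on $\Gamma$ is $x_\Gamma$. *Complexity* means the worst-case number of real arithmetic operations and comparisons. The symbol $O^*(T)$ denotes $T$ times a fixed polynomial in $N$, $N_r$ and $\log M$. This polynomial does not depend on $R$.

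## II. PRELIMINARIES

Translating the PAM alphabet only shifts $Y$ by a known matrix, so we take $x\in\mathbb Z_q^K$ throughout.

*Definition 1:* A design $\mathbf E(x)=\sum_jx_jE_j$ is *$g$-group ML decodable* if $\{1,\dots,K\}$ is partitioned into non-empty groups $\Gamma_1,\dots,\Gamma_g$ such that weight matrices from different groups satisfy (1). We number the symbols so that $\Gamma_1,\dots,\Gamma_g$ are consecutive intervals, in this order.

For such a design, $\langle E_jH,E_kH\rangle=0$ for every $H$ whenever $j$ and $k$ lie in different groups.

*Definition 2:* A linear form $\ell(x)=\sum_jw_jx_j$ is *$\eta$-steep* if all $w_j>0$ and $w_{j+1}\le\eta w_j$ for $j<K$. It is *steep* if it is $\frac1{16q}$-steep.

*Proposition 1:* Let $\ell$ be steep, and put $\tau_s=(q-1)\sum_{j\in\Gamma_s\cup\dots\cup\Gamma_g}w_j$. Let $y\in\mathcal D\setminus\{0\}$ have its first non-zero entry in position $j$. Then $|\ell(y)|>\frac{15}{16}w_j$, so $\ell$ is injective on $\mathbb Z_q^K$. If moreover $j\in\Gamma_1\cup\dots\cup\Gamma_{s-1}$ and $D=|\sum_{t<s}\ell(y_{\Gamma_t})|$, then
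$$D>15\tau_s\qquad\text{and}\qquad\sum_{t=1}^g|\ell(y_{\Gamma_t})|<2D. \tag{3}$$

*Proof:* Let $c=w_j|y_j|\ge w_j$. We have $(q-1)\sum_{k>j}w_k\le\frac{q-1}{16q-1}w_j<c/16$. Hence $|\ell(y)|$ and $D$ exceed $15c/16$, while $\tau_s<c/16$ and $\sum_t|\ell(y_{\Gamma_t})|<17c/16$. ∎

The next statement is a version of a lemma of Goemans (see [10]).

*Proposition 2:* There is a number $\Sigma=O(K\log(Kq))$ such that the following hold for every linear form $c$ on $\mathbb R^K$.

1) A sequence of positive values of $c$ on $\mathcal D$, each at most half the preceding one, has at most $\Sigma$ terms.
2) The positive values of $c$ on $\mathcal D$ lie in at most $2\Sigma$ of the intervals $[2^k,2^{k+1})$, $k\in\mathbb Z$.

*Proof:* If the sequence has $k$ terms, its $2^k$ subset sums are distinct. They are values of $c$ at integer points of $[-kq,kq]^K$. Thus $2^k\le(2kq+1)^K$, which gives 1). For 2), apply 1) to one value from every second occupied interval. ∎

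## III. FULL DIVERSITY VIA ONE REFLECTION

Let $\mathbf E$ be a design and $W$ a non-zero $N\times N$ matrix. The *reflected design* is
$$\mathbf X_W(x)=\mathbf E(x)-\frac{2\,\ell(x)}{\|W\|^2}\,W,\qquad \ell(x)=\langle W,\mathbf E(x)\rangle=\sum_jw_jx_j. \tag{4}$$
It is the image of $\mathbf E$ under the reflection in the real hyperplane $W^\perp$. It therefore has the same rate as $\mathbf E$, and it has cubic shaping if $\mathbf E$ does. As in [1], [2], we obtain full diversity by avoiding the zeros of finitely many polynomials.

*Theorem 1:* For every design $\mathbf E$, every $q$ and every $\eta>0$, there is a $W$ such that $\ell$ is $\eta$-steep and $\mathcal C(\mathbf X_W)$ has full diversity.

*Proof:* For $y\in\mathcal D\setminus\{0\}$ put $\Delta=\mathbf E(y)\neq\mathbf 0$ and
$$p_y(W)=\det\big(\|W\|^2\Delta-2\langle W,\Delta\rangle W\big).$$
This is a polynomial in the real coordinates of $W$. Full diversity holds if no $p_y$ vanishes at $W$.

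Choose a real $c$ with $\|cI_N\|=\|\Delta\|$ and $cI_N\ne\Delta$. At $W=\Delta-cI_N$ we have $2\langle W,\Delta\rangle=\|W\|^2$, so $p_y(W)=(c\|W\|^2)^N\ne0$. Thus each $p_y$ is a non-zero polynomial, and the union of their zero sets has measure zero. Since the $E_j$ are linearly independent, the set of $W$ for which $\ell$ is $\eta$-steep has non-empty interior. ∎

## IV. ML DECODING OF REFLECTED DESIGNS

In this section $\mathbf E$ is $g$-group ML decodable, $\ell$ is steep, and $\mathbf X=\mathbf X_W$. We are given non-empty lists $L_t\subseteq\mathbb Z_q^{\Gamma_t}$, the largest of which has $Q$ elements. The task is to minimize the ML metric over $x=a_1+\dots+a_g$ with $a_t\in L_t$.

### A. The metric and its cells

Put $V=-2WH/\|W\|^2$, so that
$$\mathbf X(x)H=\mathbf E(x)H+\ell(x)V. \tag{5}$$
Define the linear form $\mu(x)=2\langle V,\mathbf E(x)H\rangle+\|V\|^2\ell(x)$, and let $F_t(a)=\|Y-\mathbf X(a)H\|^2$ for $a\in L_t$. Expanding the square shows that, up to an additive constant, the ML metric is
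$$\Phi(a_1,\dots,a_g)=\sum_tF_t(a_t)+\sum_{s\ne t}\ell(a_s)\mu(a_t), \tag{6}$$
where the second sum is over ordered pairs.

The groups thus interact through two real parameters only. Searching a low-dimensional parameter space is the idea behind fixed-rank quadratic optimization [8], [9]. Those methods need the low-rank term to be concave, and here it need not be. Indeed, without steepness, (6) contains the subset sum problem.

Put $z(a)=(\ell(a),\mu(a))\in\mathbb R^2$. For $p=(\alpha,\beta)$ let
$$e_t(a;p)=F_t(a)+\alpha\mu(a)+\beta\ell(a).$$
As a function of $a_t$ alone, $\Phi$ equals $e_t\big(a_t;\sum_{s\ne t}z(a_s)\big)$ plus a constant. Define the *cell* of $a\in L_t$ and its translate by
$$\Omega_t(a)=\{p: e_t(a;p)\le e_t(a';p)\text{ for all }a'\in L_t\},\qquad\tilde\Omega_t(a)=\Omega_t(a)+z(a).$$
Every minimizer of $\Phi$ satisfies, for all $t$,
$$\sum_{s\ne t}z(a_s)\in\Omega_t(a_t),\qquad\text{that is,}\qquad\sum_sz(a_s)\in\tilde\Omega_t(a_t). \tag{7}$$

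For each $t$, the cells with non-empty interior cover the plane. We delete all other elements from $L_t$. This changes neither the remaining cells nor $\min\Phi$, because each $a_t$ in a minimizer can in turn be replaced by a remaining element whose cell contains $\sum_{s\neq t}z(a_s)$.

Since $\ell$ is injective, the affine functions $e_t(a;\cdot)$ are distinct. The remaining cells therefore form a subdivision of the plane into convex polygons, which we call *diagram $t$*. It has the following properties.

- By planarity, it has at most $3Q$ edges.
- The edge $\pi$ between the cells of $a$ and $a'$ lies on a line $\beta+r_\pi\alpha=\text{const}$, where $r_\pi=\mu(a-a')/\ell(a-a')$. In particular, no edge is vertical.
- In a vertical slab containing no vertex, the cells are stacked one above another. Along the stack $\ell(a)$ is strictly monotone, because it is the $\beta$-derivative of the concave function $\min_ae_t(a;\cdot)$.

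Call a real number *marked* if it is the abscissa of a vertex of some $\Omega_t(a)$ or $\tilde\Omega_t(a)$. There are $O(gQ)$ marked numbers.

### B. The decoder

The decoder builds sets $\mathcal P_0,\dots,\mathcal P_g$ of *prefixes*, where $\mathcal P_0$ consists of the empty prefix. To form $\mathcal P_s$, it processes each $(a_1,\dots,a_{s-1})\in\mathcal P_{s-1}$ as follows. Write $(\alpha_0,\beta_0)=\sum_{t<s}z(a_t)$ and $\tau=\tau_s$.

*Step 1.* If $[\alpha_0,\alpha_0+2\tau]$ contains a marked number, extend the prefix by every element of $L_s$ and skip the other steps. Otherwise set $C_t=L_t$ for $t\ge s$.

*Step 2.* For $t\ge s$, let $J_t$ be the smallest interval containing $\mu(C_t)$, and let $h$ be the sum of the lengths of these intervals. For $t\ge s$ put
$$B_t=[\alpha_0,\alpha_0+\tau]\times\Big(\beta_0+\sum_{v\ge s,\ v\ne t}J_v\Big),\qquad C_t'=\{a\in L_t:\Omega_t(a)\text{ meets }B_t\}.$$
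Define $h'$ from the $C'_t$ as $h$ was defined from the $C_t$. If $h'<h/2$, replace each $C_t$ by $C_t'$ and repeat Step 2.

*Step 3.* With the values from the last round of Step 2, put
$$B=[\alpha_0,\alpha_0+2\tau]\times\Big(\beta_0+\sum_{t\ge s}J_t\Big).$$

a) If $\tilde\Omega_t(a_t)$ misses $B$ for some $t<s$, discard the prefix.

b) Otherwise, if $h=0$, extend the prefix by one arbitrary element of $C_s'$.

c) Otherwise, call the prefix *regular* and extend it by every element of $C_s'$.

The output is an element of $\mathcal P_g$ with least $\Phi$.

The sets $C'_t$ are non-empty, and induction over the rounds gives $C_t'\subseteq C_t$. In Steps 2 and 3 the slab over $[\alpha_0,\alpha_0+2\tau]$ contains no vertex, so $C_t'$ is a run of consecutive cells in the stack of diagram $t$.

*Proposition 3:* The output minimizes $\Phi$.

*Proof:* We show by induction that each $\mathcal P_s$ contains a prefix of a minimizer. Let $(a_1,\dots,a_g)$ be a minimizer with $(a_1,\dots,a_{s-1})\in\mathcal P_{s-1}$. There is nothing to prove if this prefix is extended in Step 1.

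Otherwise, suppose that $a_t\in C_t$ for all $t\ge s$, as is true initially. Then $\sum_{v\ne t}z(a_v)\in B_t$, and (7) gives $a_t\in C_t'$. So this holds in every round. Consequently $\sum_vz(a_v)\in B$, and by (7) the prefix is not discarded. In case c), it is extended by $a_s$.

In case b), let $a$ be the chosen element. Here $B_s$ is a horizontal segment and $\mu(a)=\mu(a_s)$, so $e_s(a;\cdot)-e_s(a_s;\cdot)$ is constant on $B_s$. Both cells meet $B_s$, so the constant is zero. Replacing $a_s$ by $a$ therefore gives another minimizer. ∎

### C. Complexity of the decoder

At a regular prefix, call an edge of diagram $t\ge s$ *active* if it separates two consecutive cells of the run $C_t'$. The number of extensions of the prefix is one more than the number of active edges of diagram $s$. The following bound is the key to the analysis.

*Proposition 4:* Each edge of diagram $s$ is active at $O(gQ\Sigma)$ regular prefixes in $\mathcal P_{s-1}$.

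*Proof:* See Appendix A. ∎

*Theorem 2:* Let $\mathbf E$ be multigroup ML decodable and let $\ell$ be steep. For lists $L_t$ of size at most $Q$, the ML metric of $\mathbf X_W$ can be minimized over $L_1\times\dots\times L_g$ with complexity $O^*(Q^2)$. In particular, if each group has at most $d$ symbols, then $\mathcal C(\mathbf X_W)$ has ML decoding complexity $O^*(M^d)$.

*Proof:* By (3), the intervals $[\alpha_0,\alpha_0+2\tau_s]$ of distinct prefixes in $\mathcal P_{s-1}$ are disjoint. Hence only $O(gQ)$ prefixes are extended in Step 1, each in at most $Q$ ways. Together with Proposition 4, this gives
$$|\mathcal P_s|\le|\mathcal P_{s-1}|+O(gQ^2)+O(gQ^2\Sigma).$$
Thus $|\mathcal P_s|=O(g^2\Sigma Q^2)=O^*(Q^2)$ for all $s$.

It remains to process each prefix with complexity $O^*(1)$, apart from writing its extensions. Before the search, compute each cell by intersecting half-planes, in $O(Q\log Q)$ operations per cell [11], and sort the marked numbers. The vertices of a diagram cut the plane into $O(Q)$ open vertical strips. For each strip, store its stack of cells in a balanced tree that records the least and greatest $\mu$ in each subtree. This preprocessing costs $O^*(Q^2)$.

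Step 1 is now a binary search. In Step 2, the ends of the run $C_t'$ are found by locating the corners of $B_t$ in the stack, and the range of $\mu$ on the run is read from the tree. Each $h$ is a value of $\mu$ on $\mathcal D$, so Proposition 2 bounds the number of rounds by $\Sigma+1$. In Step 3, the part of $\tilde\Omega_t(a_t)$ in the slab is either empty or bounded by at most two of its edges, and these are found by binary search.

For the last claim, take $L_t=\mathbb Z_q^{\Gamma_t}$, so that $Q^2\le M^d$. ∎

### D. Explicit signal sets for designs over $\mathbb F_4$

*Corollary 1:* Let $N=2^m$ and $R\in\{1,\dots,N\}$. There is a rate-$R$ design from $\mathbb F_2\oplus\mathbb F_4^m$, in the sense of [1], with an explicit signal set that gives full diversity, cubic shaping and ML decoding complexity $O^*(M^{2R})$.

*Proof:* Take $R$ cosets of the subgroup $\mathbb F_2\oplus\{0,\omega\}^m$, including the subgroup itself. Under the correspondence of [1], the subgroup spans the complex diagonal matrices. Each coset spans the diagonal matrices times a Kronecker product of $2\times2$ permutation matrices. The design therefore spans the space $\mathcal V$ of all matrices supported on a fixed pattern with $R$ positions in each row, and $I_N\in\mathcal V$.

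Let $E_1,\dots,E_K$ be the matrix units at these positions and their multiples by $i$, listed row by row. This design is $N$-group ML decodable with $d=2R$. Put
$$W=\sum_jw_jE_j,\qquad w_j=(16q)^{-j}\exp(-2^{j/K}).$$
Then $\ell$ is steep, so Theorem 2 gives the complexity.

The algebraic numbers $2^{j/K}$, $1\le j\le K$, are linearly independent over $\mathbb Q$. By the Lindemann-Weierstrass theorem, the $w_j$ are algebraically independent. On $\mathcal V$, each $p_y$ from Theorem 1 is a polynomial in the $w_j$ with coefficients in $\mathbb Z[i]$. It is non-zero because $\Delta-cI_N\in\mathcal V$. Hence $\mathcal C(\mathbf X_W)$ has full diversity.

Finally, the weight matrices of $\mathbf X_W$ form an orthonormal basis of $\mathcal V$. Those of the $\mathbb F_4$ design form an orthogonal basis with equal norms [1, Prop. 17]. So $\mathcal C(\mathbf X_W)$ is the $\mathbb F_4$ design encoded with a scaled orthogonal image of $\mathbb Z_q^K$. ∎

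## V. NEW CODES WITH DECODING EXPONENT $\lceil 2R\rceil/2$

We now halve the exponent of Theorem 2 by choosing $\mathbf E$ more carefully. Let $1\le R\le N$ with $K=2NR$ an integer, and put
$$d=\lceil2R\rceil,\qquad n=\lceil R\rceil.$$
Then $2n-1\le d\le2n$ and $n\le N$.

### A. Construction

Split $\{1,\dots,K\}$ into non-empty consecutive intervals $\Gamma_1,\dots,\Gamma_N$ of size at most $d$. Identify $\mathbb R^{2n}$ with the space of row vectors $\mathbb C^n$, and take $O_1,\dots,O_N\in SO(2n)$. If $j$ is the $k$th element of $\Gamma_t$, let $u_j\in\mathbb C^n$ be the $k$th row of $O_t$. Let $E_j$ have $[u_j\ \mathbf 0]$ as its $t$th row and zeros elsewhere.

The $E_j$ are orthonormal, and $\mathbf E$ is $N$-group ML decodable. Write $u(x)=\sum_jx_ju_j$, and let $H_1$ consist of the first $n$ rows of $H$. If $a$ is supported on one group, then $\|\mathbf E(a)H\|=\|u(a)H_1\|$.

*Proposition 5:* The $O_t$ and a constant $\gamma\in(0,1]$ can be chosen with the following property. If $y^1,\dots,y^n\in\mathcal D$ are linearly independent and each is supported on a single group, then for every $H_1$,
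$$\max_k\|u(y^k)H_1\|\ge\gamma\|H_1\|.$$

*Proof:* Fix such a tuple, and let $U$ be the $n\times n$ matrix with rows $u(y^k)$. Suppose that $\nu_t$ of the $y^k$ are supported on $\Gamma_t$. Choose $O_t$ to carry their span onto the real span of $\nu_t$ standard basis vectors of $\mathbb C^n$, using disjoint sets of basis vectors for different $t$. Then $U$ is real and invertible.

Thus $\det U$ is a non-zero real-analytic function on the connected manifold $SO(2n)^N$. Almost every choice of the $O_t$ therefore makes $U$ invertible for all of the finitely many tuples. Fix such a choice, and take $\gamma\le1$ so small that every singular value of every $U$ is at least $\gamma\sqrt n$. ∎

Put
$$\theta=\frac{\gamma^2}{25q^2K^2}.$$
By Theorem 1, choose $W$ such that $\ell$ is $\theta^2$-steep and $\mathcal C(\mathbf X_W)$ has full diversity. The new design is $\mathbf X=\mathbf X_W$. Note that $\ell$ is steep.

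To describe the decoder, fix $Y$ and $H$ and put
$$\sigma=\|H_1\|,\qquad\lambda_j=w_j\|V\|,\qquad G_j=E_jH+w_jV.$$
Then $\|E_jH\|\le\sigma$, and $\mathbf X(x)H=\sum_jx_jG_j$ by (5). If $\sigma=0$ and $V=\mathbf 0$ the metric is constant, so we exclude this case.

The indices with $\theta\lambda_j>\sigma$ form an initial segment $\{1,\dots,k\}$, possibly empty. We call $x_1,\dots,x_k$ the *leading symbols*. Since $\ell$ is $\theta^2$-steep,
$$\lambda_j\le\theta\sigma\qquad\text{for }j\ge k+2. \tag{8}$$

### B. Decoding the leading symbols

*Proposition 6:* With complexity $O^*(1)$, one can find a list of at most $K+1$ vectors that contains $(x_1,\dots,x_k)$ for every ML solution $x$.

*Proof:* We build the list one coordinate at a time. Let $j\le k$. Then $\lambda_j/2\le\|G_j\|\le2\lambda_j$, and $\|G_l\|\le\sigma+\lambda_l\le2\theta\lambda_j$ for $l>j$.

In an ML solution, $x_j$ is a point of $\mathbb Z_q$ nearest to $\langle G_j,Y-\sum_{l\ne j}x_lG_l\rangle/\|G_j\|^2$. This number differs by at most $4qK\theta<1/4$ from
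$$\xi(x_1,\dots,x_{j-1})=\frac{\langle G_j,\,Y-\sum_{l<j}x_lG_l\rangle}{\|G_j\|^2}.$$
So a listed vector $(x_1,\dots,x_{j-1})$ needs at most two extensions, and it needs only one unless $\xi\in[0,q-1]$.

Let $y\ne0$ be the difference of two listed vectors. By Proposition 1, $|\ell(y)|\ge w_j/(2\theta^2)$. Also
$$\langle G_j,V\rangle\ge\tfrac12\lambda_j\|V\|,\qquad|\langle G_j,\mathbf E(y)H\rangle|\le2\lambda_j\,qK\sigma\le2\lambda_j^2.$$
By (5), the two values of $\xi$ differ by at least
$$\frac{\lambda_j^2/(4\theta^2)-2\lambda_j^2}{4\lambda_j^2}=\frac1{16\theta^2}-\frac12>q.$$
Thus at most one listed vector needs two extensions, and the list grows by at most one for each $j$. ∎

### C. Decoding the remaining symbols

*Proposition 7:* Suppose that $k+1<K$ and that $x_1,\dots,x_{k+1}$ are fixed. The metric can be minimized over the other symbols with complexity
$$O^*\big(q^{d-1}+4^d\lceil q/2\rceil^{n-1}\big).$$

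*Proof:* We have $\sigma>0$, since otherwise $k=K$. Put $Y'=Y-\sum_{j\le k+1}x_jG_j$. Remove the fixed indices from the groups, and drop any group that becomes empty. For $x=\sum_ta_t$ with $a_t\in\mathbb Z_q^{\Gamma_t}$,
$$\|Y'-\mathbf X(x)H\|^2=\|Y'\|^2+\sum_tf_t(a_t)+\psi(x),$$
where
$$f_t(a)=\|u(a)H_1\|^2-2\langle Y',\mathbf X(a)H\rangle,\qquad\psi(x)=2\ell(x)\langle V,\mathbf E(x)H\rangle+\ell(x)^2\|V\|^2.$$
We have $\|\mathbf E(x)H\|\le qK\sigma$, and (8) gives $|\ell(x)|\,\|V\|\le qK\theta\sigma$. Therefore
$$|\psi(x)|\le\varepsilon:=3q^2K^2\theta\sigma^2=\tfrac3{25}\gamma^2\sigma^2.$$
It follows that every minimizer has $a_t$ in the list
$$L_t=\{a\in\mathbb Z_q^{\Gamma_t}:f_t(a)\le\min f_t+2\varepsilon\},$$
where the minimum is over $\mathbb Z_q^{\Gamma_t}$.

Since $f_t$ is convex, it can be minimized over its last coordinate by binary search once the other coordinates are fixed. One pass over these at most $q^{d-1}$ choices finds $\min f_t$. A second pass, moving outwards from each one-dimensional minimizer, finds $L_t$. The cost is $O^*(q^{d-1}+|L_t|)$.

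To bound the lists we use the classical parity argument from the theory of Voronoi cells of lattices. If $a,a'\in L_t$ and $a\equiv a'\bmod 2$, then $(a+a')/2\in\mathbb Z_q^{\Gamma_t}$. Hence
$$\|u(a-a')H_1\|^2=2\Big(f_t(a)+f_t(a')-2f_t\big(\tfrac{a+a'}2\big)\Big)\le8\varepsilon<\gamma^2\sigma^2.$$
Let $\nu_t$ be the dimension of the span of these differences $a-a'$. By Proposition 5,
$$\sum_t\nu_t\le n-1.$$

Projection onto a suitable set of $\nu_t$ coordinates is injective on this span. So each of the at most $2^d$ classes of $L_t$ modulo 2 has at most $\lceil q/2\rceil^{\nu_t}$ elements. We can therefore split $L_t$ into at most $\lceil q/2\rceil^{\nu_t}$ sublists of size at most $2^d$.

There are at most $\lceil q/2\rceil^{n-1}$ ways to select one sublist for every $t$. For each selection, apply Theorem 2 to the remaining symbols, with received matrix $Y'$ and $Q\le2^d$. Keep the best result. ∎

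### D. Complexity of ML decoding

*Theorem 3:* Let $1\le R\le N$ with $2NR$ an integer, and let $M=q^2\ge4$. There is an $N\times N$ STBC of rate $R$, with independent $q$-PAM symbols, that has full diversity and cubic shaping and is information-lossless if $R=N$. For every $Y$ and $H$, it can be ML decoded with complexity
$$O^*\Big(M^{\lceil2R\rceil/2}+4^{\lceil2R\rceil}\,q\,\lceil q/2\rceil^{\lceil R\rceil-1}\Big). \tag{9}$$
In particular, its ML decoding complexity is $O^*\big(\max\{M,64\}^{\lceil2R\rceil/2}\big)$.

*Proof:* Take the code of Section V-A. It has full diversity by the choice of $W$. Its weight matrices are orthonormal, which gives cubic shaping and, for $R=N$, information-losslessness.

To decode, run through the list of Proposition 6 and, if $k<K$, through the $q$ values of $x_{k+1}$. In each case decode any remaining symbols by Proposition 7, and keep the best codeword. This gives an ML solution with complexity (9).

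Finally, let $b=\max\{q,8\}$. Then $\lceil q/2\rceil\le(b/4)^2$. Since $2n-1\le d$,
$$4^d\,q\,\lceil q/2\rceil^{n-1}\le4^{d+1}(b/4)^{2n-1}\le4b^d.$$
As $q^d\le b^d=\max\{M,64\}^{d/2}$, the last claim follows. ∎

### E. Comparison of ML decoding complexities

Let $N=2^m\ge4$ and $R>1$, with $NR$ an integer. The exponent $\lceil2R\rceil/2$ is strictly smaller than that of (2), except at $(N,R)=(4,5/4)$, where the two agree. Theorem 3 gives no improvement for $N=2$.

Table I gives some values. The column for [2] uses its two-group designs of rate $\frac N4+\frac1N$, with one symbol per group hard-limited. This gives the exponent $(NR-1)/2$ up to that rate, and $NR-N^2/8-1$ above it by conditioning.

TABLE I
EXPONENT OF $M$ IN THE ML DECODING COMPLEXITY ($M\ge64$)

| $N$ | $R$ | Codes of [1], eq. (2) | Two-group designs of [2] | **Theorem 3** |
|---|---|---|---|---|
| 4 | 2 | 4.5 | 5 | **2** |
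| 4 | 4 | 12.5 | 13 | **4** |
| 8 | 2 | 9.5 | 7.5 | **2** |
| 8 | 8 | 57.5 | 55 | **8** |
| 16 | 2 | 19.5 | 15.5 | **2** |
| 16 | 16 | 243.5 | 223 | **16** |

At full rate the new exponent is $N$, against the lower bound $(N^2+1)/2$ of [6]. The two are consistent, because that bound concerns decoders that split the metric by means of (1).

## VI. DISCUSSION

We have shown that full diversity, cubic shaping and minimum delay are compatible, at every fixed rate, with exact ML decoding whose complexity is polynomial in $N$. The polynomial factor in our bounds is large, and the codes depend on $M$. The following questions remain open.

- For the codes of Corollary 1 and Theorem 3, the codeword difference $A_K$ lies within $2w_K/w_1\le2(16q)^{1-K}$ of the rank-one matrix $E_K$. The coding gain is therefore positive but exponentially small, and the full diversity order appears only at very high SNR. How large can the coding gain be if the ML decoding complexity must be polynomial in $N$?
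- Can the constant 64 in Theorem 3 be replaced by 4? For 4-QAM and integer $R$, (9) gives $O^*(16^R)$ rather than $O^*(4^R)$.
- We prove no lower bound valid for all decoders. Uncoded detection can save a factor $M$ by hard limiting one complex symbol. Is $O^*(M^{R-1})$ attainable with full diversity and cubic shaping?

## APPENDIX A

## PROOF OF PROPOSITION 4

Write $\tau=\tau_s$. For an edge $\pi$ of any diagram, let $\Lambda_\pi$ be the line through $\pi$ translated by $z(a)$, where $a$ labels the cell below $\pi$. This line has slope $-r_\pi$ and does not depend on any prefix.

Consider a regular prefix in $\mathcal P_{s-1}$. For $t\ge s$ and $a\in C_t'\subseteq C_t$ we have $B_t+z(a)\subseteq B$. Hence $\tilde\Omega_t(a)$ meets $B$. An active edge $\pi$ of diagram $t$ meets $B_t$, because both of its cells do. Hence $\Lambda_\pi$ meets $B$.

Since $h'\ge h/2>0$, active edges exist. Let $\rho$ be the largest $|r_\pi|$ among them. As $\ell$ is monotone along the run $C'_t$, the range of $\mu$ on $C'_t$ is at most $\rho$ times the range of $\ell$. Summing over $t$ gives $h'\le\rho\tau$. So $B$ has width $2\tau$ and height $h$, where
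$$0<h\le2h'\le2\rho\tau. \tag{10}$$

Now fix an edge $\pi$ of diagram $s$ and write $r=r_\pi$. We count the regular prefixes at which $\pi$ is active in two cases.

*Case 1: $|r|\le\rho/2$.* Assign to the prefix an active edge $\pi'$ with $|r_{\pi'}|=\rho$. Both $\Lambda_\pi$ and $\Lambda_{\pi'}$ meet $B$. At abscissa $\alpha_0+\tau$, their vertical distance is therefore at most $h+\frac32\rho\tau\le\frac72\rho\tau$. Their slopes differ by at least $\rho/2$, so they cross at an abscissa within $7\tau$ of $\alpha_0+\tau$.

By (3), the values $\alpha_0$ of distinct prefixes are more than $15\tau$ apart. Thus each $\pi'$ is assigned to at most one prefix, and this case has at most $3gQ$ prefixes.

*Case 2: $|r|>\rho/2$.* Here $r\ne0$. Let $\kappa(\alpha,\beta)=\beta+r\alpha-c$ vanish on $\Lambda_\pi$, and consider the strip
$$T=\{p:|\kappa(p)|\le6|r|\tau\}.$$
By (10), $h\le4|r|\tau$. Since $\Lambda_\pi$ meets $B$, we get $B\subseteq T$.

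For every $t$ and $a\in L_t$, let $I_t(a)$ be the projection of $\tilde\Omega_t(a)\cap T$ onto the first coordinate. It is an interval, possibly empty or unbounded. Let $\mathcal E$ be the set of finite endpoints of all these intervals. Then $|\mathcal E|\le2gQ$, and $\mathcal E$ depends only on $\pi$.

Complete each prefix of this case to a tuple $(a_1,\dots,a_g)$ by choosing any $a_t\in C_t'$ for $t\ge s$. Then $\sum_tz(a_t)\in B\subseteq T$. Every $\tilde\Omega_t(a_t)$ meets $B$: for $t\ge s$ this was shown above, and for $t<s$ it was tested in Step 3. Hence every $I_t(a_t)$ meets $[\alpha_0,\alpha_0+2\tau]$.

*Claim.* If two prefixes of this case have abscissae $\alpha_0$ and $\alpha_0+D$, with $D>0$, then $J=[\alpha_0-20D,\alpha_0+20D]$ meets $\mathcal E$.

Suppose not, and let $(a_t)$ and $(a_t')$ be the two completed tuples. By (3), $D>15\tau$, so each of $I_t(a_t)$ and $I_t(a_t')$ meets $J$. Having no endpoint in $J$, each contains $J$. Put
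$$\delta_t=\ell(a_t-a_t'),\qquad\epsilon_t=\mu(a_t-a_t')-r\delta_t.$$

Fix $t$. We can choose $p\in\tilde\Omega_t(a_t)\cap T$ and $p'\in\tilde\Omega_t(a_t')\cap T$ above opposite ends of $J$, in either order. Then
$$p-p'=(\xi,\,-r\xi+\zeta),\qquad\xi=\pm40D,\qquad|\zeta|\le12|r|\tau\le|r|D.$$
The affine function $e_t(a_t;\cdot)-e_t(a_t';\cdot)$ has gradient $(r\delta_t+\epsilon_t,\ \delta_t)$. It is non-positive at $p-z(a_t)$ and non-negative at $p'-z(a_t')$. Subtracting gives
$$(r\delta_t+\epsilon_t)(\xi-\delta_t)+\delta_t(-r\xi+\zeta-r\delta_t-\epsilon_t)\le0,$$
that is,
$$\epsilon_t(\xi-2\delta_t)\le2r\delta_t^2-\delta_t\zeta.$$
Give $\xi$ the sign of $\epsilon_t$. Since $|\delta_t|<2D$ by (3), we obtain $36D|\epsilon_t|\le5|r|D|\delta_t|$. Hence $|\epsilon_t|\le|r||\delta_t|/6$.

Now $|\sum_t\delta_t|\ge D-\tau$, and $\sum_t|\delta_t|<2D$ by (3). Therefore
$$\Big|\kappa\Big(\sum_tz(a_t)\Big)-\kappa\Big(\sum_tz(a_t')\Big)\Big|=\Big|2r\sum_t\delta_t+\sum_t\epsilon_t\Big|\ge|r|\Big(\frac53D-2\tau\Big)>12|r|\tau.$$
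This is impossible, since both points lie in $T$. The claim is proved.

Finally, sort the prefixes of this case by $\alpha_0$. Label each gap $[\alpha_0,\alpha_0+D]$ between neighbours by a point of $\mathcal E\cap J$ and by the integer $k$ with $2^k\le D<2^{k+1}$. The left ends of gaps with the same label are at least $2^k$ apart and lie within $40\cdot2^k$ of one point. So each label is used at most 81 times.

Each $D$ is a value of $\ell$ on $\mathcal D$, so by Proposition 2 at most $2\Sigma$ values of $k$ occur. This case therefore has at most $1+81\cdot2gQ\cdot2\Sigma=O(gQ\Sigma)$ prefixes. ∎
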